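\documentclass[11pt]{article}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{indentfirst}
\usepackage[onehalfspacing]{setspace}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\laweq{\buildrel \mathrm{d} \over =}
\def\N{\mathbb{N}}
\def\p{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\def\id{\mathds{1}}

\title{A short proof of risk--insurance parity for one contract}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong risk aversion can be recognized from an agent's attitude toward a single insurance contract. C\^ot\'e, Wang and Wu proved that, for continuous risk preferences, it is equivalent to insurance propensity to any one proportional-indemnity contract. We give a short, self-contained proof of this theorem. Its core is one minimization over a compact subset of $\R^n$, followed by a summation by parts. It requires neither a decomposition of the convex order into mean-preserving spreads nor a martingale coupling. The same argument gives their characterization of all sets of standard contracts with continuous, strictly increasing indemnities that have this property.
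\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

Strong risk aversion, in the sense of \cite{RS70}, requires an agent to respect the convex order between losses. \cite{MMWW25} found that this attitude can be described in terms of insurance alone. An agent is \emph{insurance propense} to a contract if they prefer the contract written on their own loss to the same contract written on any identically distributed loss. For continuous preferences, propensity to all proportional contracts is equivalent to strong risk aversion.

\cite{CWW25} then showed that one proportional contract, with a fixed proportion and a fixed premium, already gives the equivalence. They call the equivalence \emph{second risk--insurance parity}. Their proof, the only one of which we are aware, obtains strong risk aversion in three steps.
\begin{enumerate}
\item Exchanging two equally likely values of the insured loss shows that the agent accepts some transfer between any two unequal, equally likely outcomes. The contract dictates the size of this transfer.
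\item A minimization argument shows that the agent also accepts to equalize the two outcomes completely. The agent is thus averse to symmetric splits.
\item Lemmas~1 and~2 of \cite{DS17}, which approximate convex-order comparisons by sequences of symmetric splits, turn this aversion into strong risk aversion.
\end{enumerate}
The third step is where the convex order is reached, and it is imported. It is needed because a transfer of dictated size may overshoot the distribution that one is aiming at.

We keep the first step and replace the other two by one elementary estimate. On $n$ equally likely states, we move toward the target by transfers between neighboring outcomes until every further transfer would overshoot. Summation by parts shows that the mean squared distance to the target is then at most a constant divided by $n$. Letting $n$ grow finishes the proof. The estimate is Lemma~\ref{lem:key}, and its proof takes about a dozen lines. We prove the converse implication directly as well, so the theorem rests on no outside result about risk aversion or stochastic orders.

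Several ingredients are borrowed. The exchange of two values comes from \cite{CWW25}, as does the idea of taking an extremal element of a closed set of preferred risks, which they apply to one pair of outcomes. Transfers that preserve partial-sum inequalities go back to \cite{HLP34}, and summation by parts is a standard tool of majorization theory; see \cite{MOA11}. The discretization by averages of quantiles is used by \cite{MMWW25}. What we add is the dimension-free bound of Lemma~\ref{lem:key}, which makes control over the size of the transfers unnecessary. In related work, \citet[Theorem~2]{HLW26} derive strong risk aversion from diversification on exchangeable pairs, using the coupling of \cite{S65} and iterated averaging, and \cite{FR25} study what pairwise averaging can achieve as the number of states grows. We use neither result.

Section~\ref{sec:prelim} recalls the setting. Section~\ref{sec:main} states the one-contract theorem and its general form, and Section~\ref{sec:transfer} presents the estimate behind them. Section~\ref{sec:Lp} treats $L^p$ spaces, and Section~\ref{sec:concl} concludes. All proofs are in the appendix.

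\section{Preliminaries on preferences and contracts}
\label{sec:prelim}

The setting is that of \cite{CWW25}. Losses are elements of $\mathcal S$, the set of finitely valued random variables on an atomless probability space $(\Omega,\mathcal F,\p)$. We write $\laweq$ for equality in distribution, $F_X^{-1}$ for the quantile function of $X$, and $x_+=\max\{x,0\}$. The word ``increasing'' has its weak meaning, for vectors as well as for functions. The convex order $X\le_{\rm cx}Y$ means that $\E[\psi(X)]\le\E[\psi(Y)]$ for all convex $\psi:\R\to\R$.

\begin{definition}
A \emph{risk preference} is a transitive relation $\succsim$ on $\mathcal S$ such that $X\laweq Y$ implies $X\succsim Y$. It is \emph{continuous} if $X\succsim Y$ holds whenever $X_n\succsim Y_n$ for all $n$, where $(X_n)$ and $(Y_n)$ are uniformly bounded sequences converging pointwise to $X,Y\in\mathcal S$. It is \emph{strongly risk averse} if $X\le_{\rm cx}Y$ implies $X\succsim Y$.
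\end{definition}

Preferences need not be complete or monotone. In the definition of continuity, almost sure convergence is enough: setting all the variables to $0$ on the exceptional null set changes no distribution.

A \emph{standard contract} is a map $C(X)=\pi-I(X)$, where $\pi\in\R$ is the premium and the indemnity $I:\R\to\R$ is increasing and nonconstant. It is \emph{proportional} if $I(x)=\alpha x$ for some $\alpha\in(0,1)$. Its \emph{range of retained loss} is $J_C=\{x+\pi-I(x):x\in\R\}$.

\begin{definition}
A risk preference is \emph{insurance propense} to a set $\mathcal C$ of contracts if
\[
Z+C(Z)\succsim Z+C(W)\quad\text{for all $C\in\mathcal C$ and all $Z,W\in\mathcal S$ with $Z\laweq W$.}
\]
The set $\mathcal C$ satisfies \emph{second risk--insurance parity} if the continuous risk preferences that are insurance propense to $\mathcal C$ are exactly the strongly risk averse ones.
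\end{definition}

Fix a uniform random variable $U$ with values in $(0,1)$. We identify a vector $z\in\R^n$ with the random variable $z_{\lceil nU\rceil}$, which takes the values $z_1,\dots,z_n$ on $n$ equally likely events. Permuting coordinates preserves the distribution. Moreover, if $\succsim$ is continuous, then $\{z\in\R^n:z\succsim y\}$ is closed for each $y\in\R^n$. The standard basis of $\R^n$ is $e_1,\dots,e_n$.

\section{Parity from a single contract}
\label{sec:main}

We begin with the main result of \cite{CWW25}, which is Theorem~1 of that paper.\footnote{Result numbers refer to the revised arXiv version.}

\begin{theorem}
\label{th:one}
For every $\alpha\in(0,1)$ and $\pi\in\R$, the contract $C:X\mapsto\pi-\alpha X$ satisfies second risk--insurance parity on its own.
\end{theorem}

Linearity of the indemnity serves only to solve a pair of equations explicitly. With the intermediate value theorem in place of the explicit solution, we obtain the general form of the result, which is Theorems~4 and~5 of \cite{CWW25}.

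\begin{theorem}
\label{th:general}
Let $\mathcal C$ be a set of standard contracts whose indemnities are continuous and strictly increasing. The following are equivalent:
\begin{enumerate}
\item[\rm (i)] $\mathcal C$ satisfies second risk--insurance parity;
\item[\rm (ii)] each bounded interval lies in $J_C$ for some $C\in\mathcal C$.
\end{enumerate}
In particular, a single such contract $C$ satisfies parity if and only if $J_C=\R$.
\end{theorem}

When (ii) fails, the preference that we construct to violate parity is complete. Hence condition (ii) remains necessary if parity is required of complete preferences only.

\section{Strong risk aversion from transfers of unknown size}
\label{sec:transfer}

Both theorems use insurance propensity only through the following \emph{transfer property}. For every $n$, every increasing $z\in\R^n$ and every $k<n$ with $z_k<z_{k+1}$,
\begin{equation}
z+\delta(e_k-e_{k+1})\succsim z\quad\text{for some }\delta\in\Big(0,\frac{z_{k+1}-z_k}{2}\Big].
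\tag{TP}\label{eq:TP}
\end{equation}
The amount $\delta$ may depend on $z$ and $k$ in an arbitrary way. The upper bound on $\delta$ ensures that the new vector is again increasing.

\begin{proposition}
\label{prop:transfer}
Every continuous risk preference that satisfies \eqref{eq:TP} is strongly risk averse.
\end{proposition}

This statement contains the difficult implication of \citet[Proposition~3]{CWW25}, whose hypothesis concerns arbitrary pairs of equally likely events. We deduce it from an estimate in $\R^n$.

\begin{lemma}
\label{lem:key}
Let $\succsim$ be a continuous risk preference satisfying \eqref{eq:TP}. Let $x,y\in[a,b]^n$ be increasing, and suppose that $\sum_{i\le k}x_i\ge\sum_{i\le k}y_i$ for all $k\le n$, with equality for $k=n$. Then there is $z\in[a,b]^n$ such that
\[
z\succsim y\qquad\text{and}\qquad\sum_{i=1}^n(x_i-z_i)^2\le(b-a)^2.
\]
\end{lemma}

The bound does not depend on $n$. As random variables, $x$ and $z$ are therefore within mean squared distance $(b-a)^2/n$ of each other. The next example shows that an argument confined to a fixed number of states cannot reach $z=x$.

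\begin{example}
Suppose that there are only two states, equally likely, and let $C(X)=-X/2$. For $z,y\in\R^2$, declare $z\succsim y$ if $z_1+z_2=y_1+y_2$ and $|z_2-z_1|=\lambda|y_2-y_1|$ for some $\lambda\in\{0,1,1/3,1/9,\dots\}$. This relation is transitive, closed and law invariant. It is insurance propense to $C$, because the two coordinates of $(s,t)+C(s,t)$ differ by $|t-s|/2$, while those of $(s,t)+C(t,s)$ differ by $3|t-s|/2$. Nevertheless, $(-1,1)\not\succsim(-2,2)$.
\end{example}

\section{Beyond simple random variables}
\label{sec:Lp}

The definitions of Section~\ref{sec:prelim} carry over to $L^p$ for $p\in[1,\infty]$. As in \citet[Section~7]{CWW25}, continuity then refers to the $L^p$-norm if $p<\infty$ and to bounded convergence if $p=\infty$. For $p<\infty$, each indemnity is assumed to be bounded or Lipschitz, so that contracts map $L^p$ into itself. Their extension of the two theorems also follows from our argument.

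\begin{proposition}
\label{prop:Lp}
Theorems~\ref{th:one} and~\ref{th:general} remain true when $\mathcal S$ is replaced by $L^p$, for any $p\in[1,\infty]$.
\end{proposition}

\section{Conclusion}
\label{sec:concl}

A single proportional contract supplies a transfer between any two neighboring, unequal outcomes. Once no such transfer can be made without overshooting a target, the target is already close, and the error disappears as the states are refined. This observation proves the one-contract theorem, and it applies to any other behavioral condition that yields \eqref{eq:TP}. We have not revisited the results of \cite{CWW25} on weak risk aversion or on deductible-only and limit-only contracts.

\appendix

\section{Proofs}

The proofs appear in the order of the statements. Lemma~\ref{lem:key} depends on no other result, Proposition~\ref{prop:transfer} depends only on the lemma, and each theorem depends only on that proposition.

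\subsection{Proof of Theorem~\ref{th:one}}

For strong risk aversion $\implies$ insurance propensity: Let $Z\laweq W$. We have the identity
\[
Z+C(Z)=(1-\alpha)\big(Z+C(W)\big)+\alpha\big(W+C(W)\big).
\]
Apply a convex function $\psi$ and take expectations. Since $W+C(W)\laweq Z+C(Z)$, the last term can be moved to the left, which leaves $\E[\psi(Z+C(Z))]\le\E[\psi(Z+C(W))]$. Thus $Z+C(Z)\le_{\rm cx}Z+C(W)$, and the implication follows.

For insurance propensity $\implies$ strong risk aversion: By Proposition~\ref{prop:transfer}, it is enough to check \eqref{eq:TP}. Let $\Delta=z_{k+1}-z_k>0$, and put
\[
\delta=\frac{\alpha\Delta}{1+\alpha}\in\Big(0,\frac\Delta2\Big),\qquad z'=z+\delta(e_k-e_{k+1}),\qquad v_i=\frac{z_i'-\pi}{1-\alpha}.
\]
Let $w$ be $v$ with coordinates $k$ and $k+1$ exchanged, so that $w\laweq v$. Since $\alpha(v_{k+1}-v_k)=\alpha(\Delta-2\delta)/(1-\alpha)=\delta$, insurance propensity gives
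\[
z'=v+C(v)\succsim v+C(w)=z'+\alpha(v-w)=z.
\]
This is \eqref{eq:TP}. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:general}}

Replacing $I$ by $I-\pi$, we write each contract as $C=-I$. Then $J_C$ is the range of the continuous function $x\mapsto x-I(x)$, so it is an interval.

For (ii)$\implies$(i): Suppose first that $\succsim$ is insurance propense to $\mathcal C$. We check \eqref{eq:TP}. Given an increasing $z\in\R^n$ with $z_k<z_{k+1}$, choose $C\in\mathcal C$ with $[z_1,z_n]\subseteq J_C$, and choose $u_i$ with $u_i-I(u_i)=z_i$ for each $i$. The continuous function $\varphi(t)=t-I(z_k+I(t))$ satisfies
\[
\varphi(u_k)=z_k<z_{k+1}\le\varphi(u_{k+1}),
\]
because $z_k+I(u_k)=u_k$ and $z_k+I(u_{k+1})<u_{k+1}$. Hence $\varphi(t)=z_{k+1}$ for some $t$. With $s=z_k+I(t)$, we obtain
\begin{equation}
\label{eq:st}
s-I(t)=z_k,\qquad t-I(s)=z_{k+1}.
\end{equation}
It follows that $(t-s)+(I(t)-I(s))=z_{k+1}-z_k>0$. Since $I$ is strictly increasing, both summands are positive. The smaller one, call it $\delta$, lies in $(0,(z_{k+1}-z_k)/2]$.

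Let $v$ and $w$ be the vector $u$ with coordinates $k,k+1$ replaced by $(s,t)$ and by $(t,s)$, respectively. Then $v\laweq w$, and $v+C(w)=z$ by \eqref{eq:st}. The vector $v+C(v)$ agrees with $z$ except in coordinates $k$ and $k+1$, which are
\begin{align*}
s-I(s)&=z_k+(I(t)-I(s))=z_{k+1}-(t-s),\\
t-I(t)&=z_{k+1}-(I(t)-I(s))=z_k+(t-s).
\end{align*}
These are $z_k+\delta$ and $z_{k+1}-\delta$ in some order. Therefore $z+\delta(e_k-e_{k+1})\laweq v+C(v)\succsim z$, and Proposition~\ref{prop:transfer} gives strong risk aversion.

For the converse part of parity, it suffices to show that $Z-I(Z)\le_{\rm cx}Z-I(W)$ whenever $Z\laweq W$. This is a classical rearrangement inequality (see \citealp{T80}), and we include the usual proof. For $c\in\R$,
\begin{equation}
\label{eq:stoploss}
\begin{aligned}
\E[(Z-I(W)-c)_+]&=\int_\R\p\big(I(W)+c\le t<Z\big)\,\d t\\
&\ge\int_\R\big(\p(Z>t)-\p(I(W)+c>t)\big)_+\,\d t.
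\end{aligned}
\end{equation}
The lower bound involves $W$ only through its distribution. It is attained for $W=Z$, since the events $\{Z>t\}$ and $\{I(Z)+c>t\}$ are nested. Also, $Z-I(Z)$ and $Z-I(W)$ have the same mean. On a finite set, every convex function agrees with an affine function plus a nonnegative combination of functions $x\mapsto(x-c)_+$, so the convex order follows.

For (i)$\implies$(ii): Suppose that some interval $[-m,m]$, with $m>0$, lies in no $J_C$. Then no $J_C$ contains both a point above $m$ and a point below $-m$. Let $f(x)=(1-|x-m-1|)_+$, which vanishes outside $(m,m+2)$, and define
\[
V(X)=\E[f(X)]\,\E[f(-X)],\qquad X\succsim Y\iff V(X)\le V(Y).
\]
This is a complete and continuous risk preference. Since $Z+C(Z)$ takes values in $J_C$, we have $V(Z+C(Z))=0$. As $V\ge0$, the preference is insurance propense to $\mathcal C$. Now let $\varepsilon$ take the values $\pm1$ with equal probability. Then $(m+1)\varepsilon\le_{\rm cx}(m+2)\varepsilon$, but $V((m+1)\varepsilon)=1/4>0=V((m+2)\varepsilon)$. The preference is not strongly risk averse, so (i) fails. \hfill$\square$

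\subsection{Proof of Proposition~\ref{prop:transfer}}

Let $X\le_{\rm cx}Y$, both with values in $[a,b]$. For $q\in(0,1)$ and $t\in\R$, we have $\int_0^q(t-F_X^{-1}(u))\,\d u\le\E[(t-X)_+]$, with equality for $t=F_X^{-1}(q)$. Thus $\int_0^qF_X^{-1}(u)\,\d u=\max_t\{qt-\E[(t-X)_+]\}$, and likewise for $Y$. This yields the familiar inequalities
\begin{equation}
\label{eq:quantile}
\int_0^qF_X^{-1}(u)\,\d u\ge\int_0^qF_Y^{-1}(u)\,\d u\quad\text{for }q\in[0,1],\text{ with equality for }q=1.
\end{equation}

For $n\in\{2,4,8,\dots\}$, let $X_n$ and $Y_n$ be the vectors of the averages of $F_X^{-1}$ and $F_Y^{-1}$ over the intervals $((i-1)/n,i/n)$, $i=1,\dots,n$, regarded as random variables. They are increasing vectors in $[a,b]^n$, and by \eqref{eq:quantile} they satisfy the hypothesis of Lemma~\ref{lem:key}. Hence there are $Z_n$ with values in $[a,b]$ such that
\[
Z_n\succsim Y_n\qquad\text{and}\qquad\E[(X_n-Z_n)^2]\le(b-a)^2/n.
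\]
These bounds are summable over the powers of $2$, so $X_n-Z_n\to0$ almost surely. Both quantile functions are step functions, so $X_n\to F_X^{-1}(U)$ and $Y_n\to F_Y^{-1}(U)$ almost surely. By continuity, $F_X^{-1}(U)\succsim F_Y^{-1}(U)$, and therefore $X\succsim Y$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:key}}

For $z\in\R^n$, let $D_k(z)=\sum_{i\le k}(x_i-z_i)$, with $D_0(z)=0$. Consider
\[
K=\big\{z\in[a,b]^n:\ z\text{ is increasing},\ z\succsim y,\ D_k(z)\ge0\text{ for }k<n,\ D_n(z)=0\big\}.
\]
This set is compact and contains $y$. Choose $z\in K$ minimizing $\sum_kD_k(z)$, and write $D_k=D_k(z)$.

Suppose that $z_k<z_{k+1}$, and let $z'=z+\delta(e_k-e_{k+1})$ be given by \eqref{eq:TP}. Then $z'$ is increasing, lies in $[a,b]^n$, and satisfies $z'\succsim z\succsim y$. Passing from $z$ to $z'$ lowers $D_k$ by $\delta$ and leaves the other $D_j$ unchanged. By minimality $z'\notin K$, and the only condition that can fail is $D_k(z')\ge0$. Thus
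\[
z_k<z_{k+1}\quad\implies\quad D_k<\delta\le b-a.
\]
Summing by parts, with $D_0=D_n=0$, we get
\begin{align*}
\sum_{i=1}^n(x_i-z_i)^2&=\sum_{i=1}^n(D_i-D_{i-1})(x_i-z_i)\\
&=\sum_{k=1}^{n-1}D_k(z_{k+1}-z_k)-\sum_{k=1}^{n-1}D_k(x_{k+1}-x_k).
\end{align*}
The last sum is nonnegative, because $D_k\ge0$ and $x$ is increasing. By the implication above, the sum before it is at most $(b-a)(z_n-z_1)\le(b-a)^2$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:Lp}}

Theorem~\ref{th:one} is a special case of Theorem~\ref{th:general}, so we consider the latter. Assume (ii), and let $\succsim$ be continuous and insurance propense on $L^p$. Its restriction to $\mathcal S$ has both properties, and hence satisfies \eqref{eq:TP}.

Let $X\le_{\rm cx}Y$ in $L^p$. The derivation of \eqref{eq:quantile} is unchanged, and we define $X_n$ and $Y_n$ as before. Their integrated quantile functions interpolate linearly those of $X$ and $Y$ at the points $k/n$. So the simple pair $(X_n,Y_n)$ satisfies \eqref{eq:quantile}, which is all that the proof of Proposition~\ref{prop:transfer} used of the convex order. Thus $X_n\succsim Y_n$. Next, $X_n$ and $Y_n$ are the conditional expectations of $F_X^{-1}(U)$ and $F_Y^{-1}(U)$ given $\lceil nU\rceil$. By martingale convergence, they tend to these variables along the powers of $2$, in $L^p$ if $p<\infty$ and boundedly almost surely if $p=\infty$. Continuity gives $X\succsim Y$.

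Conversely, the computation \eqref{eq:stoploss} is valid on $L^p$. Integrable random variables $A$ and $B$ with equal means satisfy $A\le_{\rm cx}B$ as soon as $\E[(A-c)_+]\le\E[(B-c)_+]$ for all $c\in\R$ \citep[Theorem~3.A.1]{SS07}. Hence strong risk aversion implies insurance propensity. Finally, $f$ is bounded and Lipschitz, so $V$ is continuous on $L^p$ and gives the same counterexample when (ii) fails. \hfill$\square$

\begin{thebibliography}{99}

\bibitem[C\^ot\'e et al.(2025)]{CWW25}
C\^ot\'e, B., Wang, R. and Wu, Q. (2025). Risk--insurance parity. arXiv:2512.09208.

\bibitem[Dillenberger and Segal(2017)]{DS17}
Dillenberger, D. and Segal, U. (2017). Skewed noise. \emph{Journal of Economic Theory}, \textbf{169}, 344--364.

\bibitem[Fritz and Rivera(2025)]{FR25}
Fritz, T. and Rivera, N. (2025). Dynamics from iterated averaging. arXiv:2508.21416.

\bibitem[Hardy et al.(1934)]{HLP34}
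Hardy, G. H., Littlewood, J. E. and P\'olya, G. (1934). \emph{Inequalities}. Cambridge University Press.

\bibitem[He et al.(2026)]{HLW26}
He, X., Liu, F. and Wang, R. (2026). Diversification preferences and risk attitudes. arXiv:2601.04067.

\bibitem[Maccheroni et al.(2025)]{MMWW25}
Maccheroni, F., Marinacci, M., Wang, R. and Wu, Q. (2025). Risk aversion and insurance propensity. \emph{American Economic Review}, \textbf{115}(5), 1597--1649.

\bibitem[Marshall et al.(2011)]{MOA11}
Marshall, A. W., Olkin, I. and Arnold, B. C. (2011). \emph{Inequalities: Theory of Majorization and Its Applications}. Second edition, Springer.

\bibitem[Rothschild and Stiglitz(1970)]{RS70}
Rothschild, M. and Stiglitz, J. E. (1970). Increasing risk: I. A definition. \emph{Journal of Economic Theory}, \textbf{2}(3), 225--243.

\bibitem[Shaked and Shanthikumar(2007)]{SS07}
Shaked, M. and Shanthikumar, J. G. (2007). \emph{Stochastic Orders}. Springer.

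\bibitem[Strassen(1965)]{S65}
Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics}, \textbf{36}(2), 423--439.

\bibitem[Tchen(1980)]{T80}
Tchen, A. H. (1980). Inequalities for distributions with given marginals. \emph{Annals of Probability}, \textbf{8}(4), 814--827.

\end{thebibliography}

\end{document}
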